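\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{One-dimensional symmetry for fully nonlinear Allen--Cahn equations by a single barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Birindelli and Demengel on Gibbons' conjecture for $|\nabla u|^\alpha\tilde F(D^2u)+f(u)=0$ in $\R^N$, for every $\alpha>-1$. It rests on a telescoping sum and one Hopf barrier. It needs no $\mathcal C^{1}$ regularity, no strong comparison principle and no limits of translated solutions.
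\end{abstract}

\section{Introduction}

In the sliding method of Berestycki and Nirenberg \cite{BN}, one orders a solution with a distant translate of itself, and shows that the order survives as the translation shrinks. Berestycki, Hamel and Monneau \cite{BHM} obtained Gibbons' conjecture in this way: if $f$ is nonincreasing near $\pm1$, a solution of $\Delta u+f(u)=0$ in $\R^N$ such that
\begin{equation}\label{lim}
|u|\le 1,\qquad \lim_{x_1\to\pm\infty}u(x_1,x')=\pm1\quad\mbox{uniformly in }x'\in\R^{N-1},
\end{equation}
is a function of $x_1$. Independent proofs are due to Farina \cite{F} and to Barlow, Bass and Gui \cite{BBG}. The statement is a variant of De Giorgi's conjecture, with uniform limits in place of monotonicity.

Birindelli and Demengel \cite[Theorem 4.1]{BD} reached the same conclusion for viscosity solutions of
\begin{equation}\label{eq}
F(\nabla u,D^2u)+f(u)=0\quad\mbox{in }\R^N,\qquad F(p,X)=|p|^\alpha\tilde F(X).
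\end{equation}
Here $\alpha>-1$, $\tilde F$ is uniformly elliptic and, when $\alpha\ne0$, $|\nabla u|$ is assumed bounded away from zero on each strip $\{|x_1|\le b\}$. Their proof follows \cite{BHM}. From a weak comparison theorem they derive a strong one. Using $\mathcal C^{1,\beta}$ estimates, they take a limit of translates of $u$ and obtain a comparison principle in strips, which starts the sliding. A second limit of translates, at the critical position, gives a periodic solution and hence a contradiction.

The purpose of this note is to replace that chain by one statement, which is proved directly (Proposition \ref{key} is the precise form).

\begin{prop}
Let $M$ be large and $0<h_1\le 2M$. If $u(x)\le u(x+h)$ whenever both $x$ and $x+h$ lie in $\{|x_1|\le M\}$, then $u(x+h)-u(x)$ has a positive lower bound on every strip $\{|x_1|\le b\}$.
\end{prop}

The reason is the following. Along a progression $x+jh$, the function $u$ climbs from near $-1$ to near $1$ in a bounded number of steps, so one of the steps has a definite size. A barrier centred at that step carries the gain back to $x$, with constants independent of $x'$. Once this is known, the theorem follows from the intermediate value theorem.

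The only result we quote is the theorem on sums for semicontinuous functions \cite{CIL}, which serves as the second derivative test for viscosity solutions. For the Laplacian the three lemmas below reduce to that test and to the interior gradient bound, and all that remains is Proposition \ref{key} and the few lines of Section \ref{final}.

Several ingredients are borrowed. The Lipschitz bound is obtained by the method of Ishii and Lions \cite{IL}. The barrier is Hopf's, in the form used in \cite{BD} for the strong comparison principle. The telescoping sum is a quantitative version of the periodicity argument of \cite{BHM}. Deducing a maximum principle from a uniform drop below the supremum is also classical; see for instance Cabr\'e \cite{C}. Our contribution is to use the telescoping sum first, to place the barrier. One computation then does the work of the weak principle, the strong principle and both compactness arguments.

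Let us finally mention some related work. Farina and Valdinoci \cite{FV} gave an abstract framework for Gibbons' conjecture, set in spaces of smooth functions, which covers fully nonlinear operators. The $p$-Laplacian is treated in \cite{EFMS}. For operators with a nonlocal part, the direct sliding method of Wu and Chen \cite{WC} (see also \cite{DWWW}) perturbs $u(x)-u(x+h)$ so that its supremum is attained, as we do, and then relies on estimates of the singular integral.

\section{Assumptions and standard results}\label{ass}

Throughout, $\alpha>-1$, $\tilde F(0)=0$, and there are $A\ge a>0$ such that
$$a\tr Z\le \tilde F(X+Z)-\tilde F(X)\le A\tr Z$$
for all symmetric matrices $X$ and $Z\ge0$. For an arbitrary symmetric $Z$ this gives
\begin{equation}\label{ell}
\tilde F(X+Z)-\tilde F(X)\ge \Mm(Z):=a\tr Z^+-A\tr Z^-.
\end{equation}
When $\alpha=0$, we read $|p|^{\pm\alpha}$ as $1$ for all $p$. A $\mathcal C^2$ function $\varphi$ \emph{touches $u$ from above (below)} at $x$ if $u-\varphi$ has a local maximum (minimum) there. Solutions are understood as in \cite{BD}.

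\begin{defi}
A continuous function $u$ is a viscosity solution of (\ref{eq}) if $f(u)=0$ on every ball where $u$ is constant, and $F(\nabla\varphi,D^2\varphi)+f(u)\ge0$ (resp.\ $\le0$) at every point where a function $\varphi$ touches $u$ from above (resp.\ below) with $\nabla\varphi\neq0$.
\end{defi}

The following hypotheses are in force in the rest of the note.
\begin{itemize}
\item[(H1)] $f$ is Lipschitz on $[-1,1]$, with constant $\ell$, and it is nonincreasing on $[-1,-1+\delta]$ and on $[1-\delta,1]$ for some $\delta\in(0,\frac12]$.
\item[(H2)] $u$ is a viscosity solution of (\ref{eq}) satisfying (\ref{lim}).
\item[(H3)] If $\alpha\ne0$, then for each $b>0$ there is $m>0$ such that $|\nabla\varphi(x)|\ge m$ whenever $\varphi$ touches $u$, from above or below, at a point $x$ with $|x_1|\le b$.
\end{itemize}
These are the hypotheses of \cite[Theorem 4.1]{BD}, except that we do not need $\tilde F$ to be homogeneous, $f$ to be $\mathcal C^1$, or $f(\pm1)=0$.

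\begin{rema}\label{usual}
The restriction $\nabla\varphi\ne0$ can be dropped, so $u$ is a solution in the usual sense of \cite{CIL}. For $\alpha\ne0$ this is clear from (H3). For $\alpha=0$ it is well known (compare \cite{DFQ}), and we recall why.

Let $\varphi$ touch $u$ from above at $0$, say, with $\nabla\varphi(0)=0$. For small $\eta>0$ the matrix $X=D^2\varphi(0)+\eta I$ is invertible. The function $u(x)-\frac12X(x-\xi)\cdot(x-\xi)$ attains its maximum over a fixed small ball at a point $x_\xi$, and $x_\xi\to0$ as $\xi\to0$. If $x_\xi\ne\xi$ along a sequence $\xi\to0$, the definition applies at $x_\xi$, and in the limit $\tilde F(X)+f(u(0))\ge0$. Otherwise $u(x)-u(\xi)\le \|X\|\,|x-\xi|^2$ for all small $x$ and $\xi$. Then $u$ is constant near $0$, so $f(u(0))=0$ and $X\ge0$, and the same inequality holds. Now let $\eta\to0$. Touching from below is symmetric.
\end{rema}

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form, where $\bar J^{2,\pm}$ are the closed semijets.

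\begin{theo}\label{sums}
Let $u_1,u_2$ be continuous, and suppose that $u_1(x)-u_2(y)-\psi(x-y)$ has a local maximum at $(\bar x,\bar y)$, with $\psi$ of class $\mathcal C^2$ near $\bar x-\bar y$. Put $q=\nabla\psi(\bar x-\bar y)$ and $H=D^2\psi(\bar x-\bar y)$. For each $\kappa>0$ there are $X,Y$ such that $(q,X)\in\bar J^{2,+}u_1(\bar x)$, $(q,Y)\in\bar J^{2,-}u_2(\bar y)$ and
$$X\xi\cdot\xi-Y\zeta\cdot\zeta\le (H+\kappa H^2)(\xi-\zeta)\cdot(\xi-\zeta)\qquad\mbox{for all }\xi,\zeta\in\R^N.$$
\end{theo}

\begin{lem}\label{two}
Suppose that $u(x)+\Phi(x)-u(y)-\psi(x-y)$ has a local maximum at $(\bar x,\bar y)$, with $\Phi$ and $\psi$ of class $\mathcal C^2$ near $\bar x$ and $\bar x-\bar y$. Let $q,H$ be as above and $p=q-\nabla\Phi(\bar x)$. Then for every vector $e$ with $|e|\le1$,
$$\Mm(D^2\Phi(\bar x))-4a\,He\cdot e\ \le\ |p|^{-\alpha}f(u(\bar x))-|q|^{-\alpha}f(u(\bar y)).$$
\end{lem}

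\begin{proof}
Freezing one variable shows that $p$ and $q$ are the gradients of functions touching $u$ at $\bar x$ and $\bar y$. In particular they are nonzero if $\alpha\ne0$. Apply Theorem \ref{sums} with $u_1=u+\Phi$ and $u_2=u$. By the equation and Remark \ref{usual},
$$\tilde F(Y)-\tilde F(X-D^2\Phi(\bar x))\le |p|^{-\alpha}f(u(\bar x))-|q|^{-\alpha}f(u(\bar y)).$$
The choice $\xi=\zeta$ gives $Y\ge X$, so by (\ref{ell}) the left side is at least $a\tr(Y-X)+\Mm(D^2\Phi(\bar x))$. The choice $\xi=-\zeta=e$ gives
$$\tr(Y-X)\ge (Y-X)e\cdot e\ge-4(H+\kappa H^2)e\cdot e.$$
Let $\kappa\to0$.
\end{proof}

\begin{lem}\label{lip}
There is $L>0$ such that $|u(x)-u(y)|\le L|x-y|$ for all $x,y\in\R^N$.
\end{lem}

\begin{proof}
Suppose that this fails for some $L\ge4$. Take $\psi(z)=L\log(1+|z|)\le L|z|$ and $\Phi(x)=-\eta\sqrt{1+|x|^2}$. For small $\eta\in(0,1)$, the function in Lemma \ref{two} attains a positive maximum at some $(\bar x,\bar y)$. As $|u|\le1$, the distance $r=|\bar x-\bar y|$ lies in $(0,1)$.

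We have $|q|=L/(1+r)$ and $|\nabla\Phi|\le1$, so $|p|,|q|\in[L/4,2L]$. Moreover $D^2\Phi\ge-I$, and $He\cdot e=-L/(1+r)^2\le-L/4$ for $e=(\bar x-\bar y)/r$. Lemma \ref{two} gives
$$aL-AN\le 2\cdot4^{|\alpha|}\,\|f\|_\infty\,L^{-\alpha}.$$
Since $-\alpha<1$, this is false for large $L$.
\end{proof}

\section{A comparison principle for translates}

In this section $h\in\R^N$ is fixed, constants may depend on it, and
$$w(x):=u(x)-u(x+h).$$
We first record the linearized inequality satisfied by $w$.

\begin{lem}\label{lin}
For each $b>0$ there is $C_b$ with the following property. If $w+\Phi$ has a local maximum at a point $\bar x$ with $|\bar x_1|\le b$, and $\Phi$ is $\mathcal C^2$ near $\bar x$, then
$$\Mm(D^2\Phi(\bar x))\le C_b\Big(|\nabla\Phi(\bar x)|+\big[f(u(\bar x))-f(u(\bar x+h))\big]^+\Big).$$
\end{lem}

\begin{proof}
After subtracting $|x-\bar x|^4$ from $\Phi$, we may assume that $\bar x$ is the only maximum point of $w+\Phi$ in a closed ball $B$ centred at $\bar x$. Let $(x^k,y^k)$ maximize
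$$u(x)+\Phi(x)-u(y)-k|x-y+h|^2$$
over $B\times(B+h)$. Comparing with the value at $(\bar x,\bar x+h)$, we see that $y^k-x^k\to h$ as $k\to\infty$, and then that $x^k\to\bar x$. For large $k$ the maximum is therefore interior, and Lemma \ref{two} with $e=0$ gives
$$\Mm(D^2\Phi(x^k))\le |p|^{-\alpha}\big[f(u(x^k))-f(u(y^k))\big]+\big(|p|^{-\alpha}-|q|^{-\alpha}\big)f(u(y^k)),$$
where $|p-q|=|\nabla\Phi(x^k)|$. If $\alpha=0$ the last term vanishes. If $\alpha\ne0$, then $|p|,|q|\in[m,L]$, by Lemma \ref{lip} and by (H3) on $\{|x_1|\le b+|h|+1\}$, and $s\mapsto s^{-\alpha}$ is bounded and Lipschitz on $[m,L]$. In both cases we conclude by letting $k\to\infty$.
\end{proof}

By (\ref{lim}) we can fix $M>0$, independent of $h$, such that
\begin{equation}\label{M}
u\le-1+\delta\ \mbox{ for }x_1\le-M,\qquad u\ge1-\delta\ \mbox{ for }x_1\ge M.
\end{equation}

\begin{prop}\label{key}
Suppose that $0<h_1\le2M$ and that $w\le0$ in $\{-M\le x_1\le M-h_1\}$. Then for every $b>0$ there is $c>0$ such that $w\le-c$ in $\{|x_1|\le b\}$.
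\end{prop}

\begin{proof}
If $w(x)>0$, then $x_1<-M$ or $x_1+h_1>M$. By (\ref{M}), the values $u(x+h)<u(x)$ then both lie in $[-1,-1+\delta]$ or both lie in $[1-\delta,1]$, where $f$ is nonincreasing. Using the Lipschitz bound on $f$ at the points where $w\le0$, we get
\begin{equation}\label{sign}
f(u(x))-f(u(x+h))\le\ell\,\max(-w(x),0)\qquad\mbox{for all }x\in\R^N.
\end{equation}

Let $S=\sup_{\R^N}w$. Since $w\to0$ uniformly as $|x_1|\to\infty$, we have $S\ge0$. It is enough to find, for every $b$, some $c>0$ such that
\begin{equation}\label{drop}
w\le S-c\qquad\mbox{in }\{|x_1|\le b\}.
\end{equation}
Indeed, a maximizing sequence for $w$ must then have $|x_1|\to\infty$, so that $S=0$.

Given $b$, choose an integer $n$ with $nh_1\ge M+b$, and set
$$R=n|h|,\qquad \eps=\frac1{4n},\qquad \rho=\frac{\eps}{2L}.$$
Then choose $K>0$ so large that
\begin{equation}\label{K}
aK^2-\frac{A(N-1)K}{\rho}>C_{b+3R}\,(K+\ell).
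\end{equation}

Let $x^0$ be any point with $|x^0_1|\le b$. By (\ref{M}),
$$\sum_{j=-n}^{n-1}w(x^0+jh)=u(x^0-nh)-u(x^0+nh)\le-2+2\delta\le-1.$$
So there is a point $z$ with $|z-x^0|\le R$ and $w(z)\le-2\eps$. By Lemma \ref{lip}, $w\le-\eps$ in $\overline{B(z,\rho)}$. Define
$$\Phi(x)=\eps\big(e^{-K|x-z|}-e^{-2KR}\big).$$

\noindent{\bf Claim:} $w+\Phi\le S$ in $\R^N$.

This holds for $|x-z|\le\rho$, where $w+\Phi\le0$, and for $|x-z|\ge2R$, where $\Phi\le0$. If it fails, $w+\Phi$ attains a positive maximum at a point $\bar x$ with $\rho<r:=|\bar x-z|<2R$. In particular $|\bar x_1|\le b+3R$. Writing $E=\eps e^{-Kr}$, we have at $\bar x$
$$-w<\Phi<E,\qquad|\nabla\Phi|=KE,\qquad \Mm(D^2\Phi)=\Big(aK^2-\frac{A(N-1)K}{r}\Big)E.$$
Lemma \ref{lin} and (\ref{sign}) give $\Mm(D^2\Phi(\bar x))\le C_{b+3R}(K+\ell)E$. This contradicts (\ref{K}) and proves the Claim.

Evaluating the Claim at $x^0$ gives (\ref{drop}) with $c=\eps(e^{-KR}-e^{-2KR})$, which does not depend on $x^0$.
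\end{proof}

\section{Proof of the one-dimensional symmetry}\label{final}

We can now recover \cite[Theorem 4.1]{BD}.

\begin{theo}
Let $F$ be as in Section \ref{ass} and assume {\rm(H1)--(H3)}. Then $u(x_1,x')=v(x_1)$, where $v$ is strictly increasing and is a viscosity solution of
\begin{equation}\label{ode}
\left\{\begin{array}{l}
F(v'e_1,v''e_1\otimes e_1)+f(v)=0\quad\mbox{in }\R,\\[2pt]
|v|\le1,\qquad\displaystyle\lim_{s\to\pm\infty}v(s)=\pm1.
\end{array}\right.
\end{equation}
\end{theo}

\begin{proof}
Fix $h'\in\R^{N-1}$, and for $0<t\le2M$ let
$$\sigma(t)=\sup\big\{u(x_1,x')-u(x_1+t,x'+h')\ :\ -M\le x_1\le M-t,\ x'\in\R^{N-1}\big\}.$$
The function $\sigma$ is continuous because $u$ is Lipschitz, and $\sigma(2M)\le-1$ by (\ref{M}). It never vanishes, since by Proposition \ref{key} with $h=(t,h')$, $\sigma(t)\le0$ implies $\sigma(t)<0$. Hence $\sigma<0$ on $(0,2M]$, and the same proposition gives
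$$u(x_1,x')<u(x_1+t,x'+h')\qquad\mbox{for all }x\in\R^N,\ 0<t\le2M.$$

Letting $t\to0$, we get $u(x_1,x')\le u(x_1,x'+h')$. Since $x'$ and $h'$ are arbitrary, $u(x_1,x')=v(x_1)$ for some function $v$. The strict inequality above shows that $v$ is strictly increasing. Finally, (\ref{ode}) follows from (\ref{lim}) and from (\ref{eq}) tested with functions of $x_1$ alone.
\end{proof}

\end{document}
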